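\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\SNR}{\mathsf{SNR}}

\begin{document}

\title{Precoding for Channels with Mode-Dependent Loss: Exact Only for Two Modes, Stretched-Exponentially Close for All}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a channel with polarization-dependent loss, a fixed linear precoder and successive interference cancellation allow scalar Gaussian codes to achieve the compound capacity. Shehadeh and Kschischang, who found this scheme, conjectured that it has no optimal analogue for more modes. We prove their conjecture for complex channels. With $n\ge3$ modes and any mode-dependent loss, every linear precoder leaves a positive gap to capacity, however many channel uses and streams it has and however it is tuned. The obstruction is a class in algebraic K-theory. For real channels there are exceptions, and we construct an infinite family of them. We then show that the unavoidable gap is extremely small. A gap of $\varepsilon$ is attained with $(\log\frac1\varepsilon)^{O(n^2)}$ scalar streams by a precoder that depends on neither the loss nor the signal-to-noise ratio (SNR), while any precoder serving an interval of SNRs needs $\Omega(\log\frac1\varepsilon)$ streams.
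\end{abstract}

\section{Overview}

\IEEEPARstart{M}{ode}-dependent loss (MDL) limits the capacity of space-division-multiplexed optical links, as polarization-dependent loss (PDL) does in single-mode fiber. The transmitter does not know which combinations of modes are attenuated, so the link is a compound channel. For two modes, Shehadeh and Kschischang \cite{SK} showed that its capacity can be achieved with ordinary codes for the scalar additive white Gaussian noise (AWGN) channel. Their scheme uses a fixed precoder over two channel uses and a linear minimum mean square error receiver with successive interference cancellation (LMMSE-SIC). They attributed its existence to coincidences in low dimension, and conjectured that higher-dimensional versions are impossible or suboptimal \cite[Appendix]{SK}.

We study the direct extension of their model. There are $n$ modes whose power gains lie in $[1-\alpha,1+\alpha]$ and average to $1$, where $0<\alpha<1$. The mode coupling is arbitrary and known only to the receiver. A precoder maps $K$ separately coded streams to $T$ channel uses by any real-linear map, and we ask how small its gap to capacity can be. For complex channels with $n\ge3$, the answer is that the gap
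\begin{itemize}
\item is \emph{positive} for every precoder, even one tuned to the SNR and to $\alpha$ (Theorem~\ref{thm:complex});
\item can be made \emph{at most} $\exp(-K^{\Omega(1/n^2)})$ by precoders that depend on neither (Theorem~\ref{thm:upper});
\item is \emph{at least} $\exp(-O(K))$ somewhere in any given interval of SNRs (Theorem~\ref{thm:lower}).
\end{itemize}
The first statement holds for every rotation-invariant class of channels with MDL in its worst case. In particular, it covers classes with uncertain insertion loss. Real channels behave differently (Theorem~\ref{thm:real}). When the worst-case gains take two values, an optimal scheme exists if and only if one of the values occurs exactly once.

The idea behind the negative result is short. SIC is Gaussian elimination, and an optimal precoder makes every pivot independent of the mode coupling. Gaussian elimination preserves the class of a matrix in the algebraic K-group $\K_1$. The class of the channel records how its eigenvectors twist as the coupling varies, whereas a constant matrix records no twisting. With two modes, using the signal together with its complex conjugate cancels the twist. With three or more it does not.

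Section~\ref{sec:existing} reviews earlier work and Section~\ref{sec:capacity} sets up the problem. Sections~\ref{sec:complex} and~\ref{sec:real} treat exact optimality for complex and real channels. Section~\ref{sec:near} constructs nearly optimal precoders, with one lemma deferred to the Appendix. Section~\ref{sec:performance} gives the lower bound and discusses limitations, and Section~\ref{sec:conclusion} concludes.

\section{Existing Schemes}\label{sec:existing}

\subsection{Orthogonal Designs}

The scheme of \cite{SK}, and its single-code variant \cite{SK2}, are built from orthogonal designs \cite{Alamouti,TJC}. Complex orthogonal designs of rate one do not exist for more than two antennas \cite{TJC,LX}. This rules out one construction. It says nothing about precoders that create many interfering sub-channels of unequal strength, which is what SIC permits and what Theorem~\ref{thm:complex} must exclude. Rates of LMMSE-SIC under MDL are studied in \cite{CK}.

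\subsection{Joint Triangularization and Integer Forcing}

Khina, Kochman and Erez \cite{KKE} reduce a compound channel with two members exactly to scalar channels. Khina, Livni, Hitron and Erez \cite{KLHE} show that exact joint triangularization with constant diagonals can fail for more members. They approach capacity for any finite set of channels, with an edge loss of order $1/T$ whose constant grows with the size of the set. Precoded integer forcing \cite{OE} handles all channels of a given mutual information, to within a constant gap. Our classes are infinite but symmetric, and the symmetry lets us avoid edge loss.

\subsection{Borrowed Tools}

The K-theory we need is due to Quillen \cite{Quillen}. Algebraic K-theory has been applied to sums-of-squares formulas, which are close relatives of orthogonal designs, by Dugger and Isaksen \cite{DI}. We know of no earlier application to SIC. Superposing more streams than there are dimensions goes back to rate splitting \cite{RU} and layered rateless codes \cite{ETW}. Fourier precoding was applied to permuted parallel channels in \cite{HKE}. We also use Kane's small averaging sets \cite{Kane}, and a quantitative form of the known fact that the Fourier matrix of prime order has defect zero \cite{TZ}.

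\section{Capacity of an MDL-Impaired Channel}\label{sec:capacity}

Rates are in nats. Matrix norms are operator norms unless stated otherwise.

\subsection{Compound Capacity}

The channel output is $Hx$ plus standard complex Gaussian noise, where $x\in\C^n$ and $\mathbb{E}\|x\|^2\le n$. The SNR is absorbed into $H$. Only the Gram matrix $M=H^*H$ matters to a receiver that knows $H$.

A \emph{rotation-invariant class} $\mathcal C$ is a compact set of positive semidefinite matrices that is closed under $M\mapsto uMu^*$ for $u\in U(n)$. White input is optimal by symmetry and concavity, so the compound capacity \cite{RV} is
\[
C=\min_{M\in\mathcal C}\log\det(I+M).
\]
The list $\lambda=(\lambda_1,\dots,\lambda_n)$ of eigenvalues of a minimizer is a \emph{worst-case spectrum}. It is \emph{flat} if all its entries are equal.

Let $\mathcal O(\lambda)$ be the set of Hermitian matrices with spectrum $\lambda$. Its convex hull $\mathcal C(\lambda)$ consists of the matrices whose spectrum is majorized by $\lambda$, and has $\lambda$ as a worst-case spectrum. The model in the Overview is $\mathcal C(\lambda)$ with
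\begin{equation}\label{eq:alpha}
\lambda=\SNR\cdot(1+\alpha,\dots,1+\alpha,\,1-\alpha,\dots,1-\alpha).
\end{equation}
Here each value occurs $\lfloor n/2\rfloor$ times, and one further entry equals $\SNR$ if $n$ is odd. For $n=2$ this is the class of \cite{SK}.

\subsection{AWGN Channels Induced by LMMSE-SIC}

To allow widely linear processing, we represent $T$ channel uses by the real symmetric matrix
\[
\tM=\begin{bmatrix}\operatorname{Re}M&-\operatorname{Im}M\\ \operatorname{Im}M&\operatorname{Re}M\end{bmatrix}\otimes I_T .
\]
A \emph{precoder} is any $G\in\R^{2nT\times K}$ whose covariance $Q=GG^\intercal$ has trace at most $2nT$. Its columns carry independent unit-power streams, and $K$ is unrestricted.

Let $Z_k(M)$ be the $k$th leading principal minor of $I+G^\intercal\tM G$, with $Z_0=1$. Let $r_k=Z_k/Z_{k-1}$ be the $k$th \emph{pivot}. When the streams are decoded in the order $K,\dots,1$, stream $k$ sees a scalar channel with SNR $r_k(M)-1$ \cite[Ch.~8]{TV}. Its code must work for every channel in the class, so the \emph{gap} of $G$ is
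\[
\Delta=C-\frac1{2T}\sum_{k=1}^K\min_{M\in\mathcal C}\log r_k(M).
\]
We call $G$ \emph{optimal} if $\Delta=0$.

The pivot $r_k$ is the minimum of $v^\intercal(I+G^\intercal\tM G)v$ over vectors $v$ with $v_k=1$ and $v_j=0$ for $j>k$. It is therefore concave in $M$, and its minimum over $\mathcal C(\lambda)$ is attained on $\mathcal O(\lambda)$.

For real-valued channels we replace $U(n)$ by $O(n)$, take $\tM=M\otimes I_T$ and $\tr Q\le nT$, and halve the formula for $C$.

\subsection{The Cost of a Non-White Input}

Fix a worst-case spectrum $\lambda$. For $M\in\mathcal O(\lambda)$, put
\[
N=\tM^{1/2}(I+\tM)^{-1/2},\qquad Y=N(Q-I)N.
\]
We have $Z_K=\det(I+\tM^{1/2}Q\tM^{1/2})$ and $\log\det(I+\tM)=2TC$. Also, the average of $N^2$ over a uniformly random $M\in\mathcal O(\lambda)$ is a nonnegative multiple of $I$. Hence
\begin{equation}\label{eq:white}
\log Z_K=2TC+\log\det(I+Y),\qquad \mathbb{E}\tr Y\le0.
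\end{equation}
We will combine this with the inequality $\log\det(I+Y)\le\tr Y$, which is strict unless $Y=0$.

\section{No Optimal Scheme for Complex-Valued MDL Channels}\label{sec:complex}

\begin{theorem}\label{thm:complex}
Let $n\ge3$, and let $\mathcal C$ be a rotation-invariant class of complex channels with a worst-case spectrum that is not flat. Then no precoder is optimal, for any $T$ and $K$. This remains true if the receiver may choose the decoding order as a function of the channel.
\end{theorem}

For $n=2$, the scheme of \cite{SK} is optimal on every $\mathcal C(\lambda)$, the case of a zero eigenvalue following by continuity. For flat $\lambda$, the identity is optimal on $\mathcal C(\lambda)$. Thus \emph{$\mathcal C(\lambda)$ admits an optimal precoder if and only if $n\le2$ or $\lambda$ is flat.}

\subsection{Setup}

Let $\mathcal X_n$ be the variety of tuples $(P_1,\dots,P_n)$ of complex $n\times n$ idempotent matrices of rank one with $P_iP_j=0$ for $i\ne j$. It is the quotient of $GL_n(\C)$ by the diagonal matrices, and is smooth, irreducible and affine. The tuples of Hermitian matrices form a Zariski-dense subset, because $U(n)$ is Zariski dense in $GL_n(\C)$. At these \emph{Hermitian points}, the matrix $M=\sum_i\lambda_iP_i$ ranges over $\mathcal O(\lambda)$.

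Let $\mathcal Y_n$ be the variety of complete flags $V_1\subset\dots\subset V_n=\C^n$. Define $\pi:\mathcal X_n\to\mathcal Y_n$ by $V_j=\im(P_1+\dots+P_j)$. This map is locally trivial and its fibers are affine spaces. The bundle $\im P_i$ is the pullback of $\mathcal L_i=V_i/V_{i-1}$, and $\im P_i^\intercal$ is the pullback of its dual. Put $x_i=c_1(\mathcal L_i)$. By Borel's theorem \cite{Borel}, $H^*(\mathcal Y_n;\R)$ is the quotient of $\R[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials without constant term.

\begin{lemma}\label{lem:coh}
If $n\ge3$ and $\sum_i\gamma_ix_i^2=0$ in $H^4(\mathcal Y_n;\R)$, then all the $\gamma_i$ are equal.
\end{lemma}
\begin{proof}
As polynomials, we must have
\[
\sum_i\gamma_ix_i^2=\gamma\sum_ix_i^2+\Big(\sum_ix_i\Big)\Big(\sum_ia_ix_i\Big)
\]
for some real $\gamma$ and $a_i$. The cross terms give $a_i+a_j=0$ for all $i\ne j$. Since $n\ge3$, every $a_i$ vanishes.
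\end{proof}

\subsection{An Invariant of Gaussian Elimination}

For a commutative ring $\mathcal R$, the abelian group $\K_1(\mathcal R)$ consists of the invertible matrices over $\mathcal R$, of all sizes, modulo elementary row operations and padding with an identity block \cite[Ch.~III]{Weibel}. Writing $[A]$ for the class of $A$, we have
\[
[AB]=[A\oplus B]=[A]+[B],
\]
and triangular matrices with unit diagonal have class zero. Eliminating in the two possible orders in $\left[\begin{smallmatrix}I&A\\-B&I\end{smallmatrix}\right]$ shows that
\begin{equation}\label{eq:swap}
[I+AB]=[I+BA]
\end{equation}
for rectangular $A,B$, whenever $I+AB$ is invertible.

Below, $\ch_2$ is the degree-four part of the Chern character. It is additive over direct sums and equals $x^2/2$ on a line bundle with first Chern class $x$.

\begin{lemma}\label{lem:phi}
Let $(\mathcal X,\mathcal Y)$ be either $(\mathcal X_n,\mathcal Y_n)$ or $(\mathcal X_2\times\mathcal X_2,\mathcal Y_2\times\mathcal Y_2)$, and let $\mathcal R$ be the ring of regular functions on $\mathcal X$. There is a homomorphism $\varphi:\K_1(\mathcal R)\to H^4(\mathcal Y;\R)$ such that
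\begin{equation}\label{eq:phi}
\varphi[I+(\mu-1)P]=\log|\mu|\cdot\ch_2(E)
\end{equation}
for every $\mu\in\C^\times$ and every idempotent matrix $P$ over $\mathcal R$ whose image is the pullback of a vector bundle $E$ on $\mathcal Y$. It vanishes on constant matrices.
\end{lemma}
\begin{proof}
We use two theorems of Quillen \cite{Quillen}.
\begin{itemize}
\item A flat morphism of smooth varieties whose fibers are affine spaces induces isomorphisms on all the groups $\K_i$ (\S7, Prop.~4.1, with \S7.1).
\item For the projective bundle of a rank-$m$ vector bundle over a variety $S$, the group $\K_i$ is the direct sum of the $m$ copies $[\mathcal O(-j)]\cdot\K_i(S)$, $0\le j<m$ (\S8, Thm.~2.1).
\end{itemize}
The variety $\mathcal Y$ is a tower of projective bundles over a point. By the second theorem, $\K_0(\mathcal Y)$ is free on certain line bundles, and $\K_1(\mathcal Y)$ is a direct sum of copies of $\K_1(\C)=\C^\times$ indexed by the same line bundles. So the product map $\K_0(\mathcal Y)\otimes\C^\times\to\K_1(\mathcal Y)$ is an isomorphism. By the first theorem, pullback identifies $\K_1(\mathcal Y)$ with $\K_1(\mathcal R)$.

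Under these isomorphisms, $[E]\otimes\mu$ corresponds to multiplication by $\mu$ on the pullback of $E$, that is, to $[I+(\mu-1)P]$ \cite[Ch.~III, IV]{Weibel}. Define $\varphi=\ch_2\otimes\log|\cdot|$. A constant matrix has the class of the $1\times1$ matrix formed by its determinant, for which $E$ is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

Let $\lambda$ be a worst-case spectrum that is not flat. Suppose the streams have rates $R_1,\dots,R_K$ per block, with sum $TC$. Suppose also that for each $M\in\mathcal O(\lambda)$, some decoding order supports these rates.

\emph{The input is effectively white.} In any order the pivots multiply to $Z_K$, so $\log Z_K\ge2TC$ on $\mathcal O(\lambda)$. By \eqref{eq:white}, $0\le\log\det(I+Y)\le\tr Y$ everywhere, while $\mathbb{E}\tr Y\le0$. By continuity, $Y=0$ on all of $\mathcal O(\lambda)$. With $S=\tM^{1/2}$, this says that
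\begin{equation}\label{eq:SQS}
SQS=\tM .
\end{equation}

\emph{The pivots are constant.} We now have $\log Z_K=2TC$. So in an order that supports the rates, the pivot of stream $k$ equals $e^{2R_k}$ for every $k$. For each order, these equalities define a real-analytic subset of the connected manifold $U(n)$. Finitely many such subsets cover $U(n)$, so one of them has positive measure and is therefore all of $U(n)$. Reorder the columns of $G$ accordingly. Then every $Z_k$ is a positive constant on $\mathcal O(\lambda)$.

\emph{The class of the channel is trivial.} Let $\mathcal R$ be the ring of regular functions on $\mathcal X_n$. At Hermitian points we have $\operatorname{Re}M=(M+M^\intercal)/2$ and $\operatorname{Im}M=(M-M^\intercal)/2\mathrm{i}$. These formulas, with $M=\sum\lambda_iP_i$, extend $\tM$ to a matrix over $\mathcal R$. Using $\sum\sqrt{\lambda_i}P_i$ extends $S$ in the same way.

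By Zariski density, \eqref{eq:SQS}, the identity $S^2=\tM$ and the constancy of the $Z_k$ all hold over $\mathcal R$. Gaussian elimination over $\mathcal R$ then writes $I+G^\intercal\tM G$ as a product of two triangular matrices with unit diagonal and a constant diagonal matrix. By \eqref{eq:swap} and \eqref{eq:SQS},
\begin{equation}\label{eq:zero}
\varphi[I+\tM]=\varphi[I+G^\intercal\tM G]=0.
\end{equation}

\emph{The class of the channel is not trivial.} A constant change of basis takes $\tM$ to $T$ copies of $M\oplus M^\intercal$, and $I+M=\prod_i(I+\lambda_iP_i)$. Both $\mathcal L_i$ and its dual have $\ch_2=x_i^2/2$. So \eqref{eq:phi} gives
\[
\varphi[I+\tM]=T\sum_{i=1}^n\log(1+\lambda_i)\,x_i^2 .
\]
This is nonzero by Lemma~\ref{lem:coh}, contradicting \eqref{eq:zero}. \hfill$\square$

\subsection{Consequences}

The theorem allows zero eigenvalues. With $\lambda=(\lambda_1,0,\dots,0)$, it concerns $n\ge3$ transmit antennas and one receive antenna. No linear space--time code with SIC and scalar codes then attains the open-loop mutual information for all channel vectors of a given norm. This strengthens the nonexistence of rate-one complex orthogonal designs.

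The proof also covers successive integer forcing \cite{OEN}. There the receiver picks a nonsingular integer matrix $B$. The rates are bounded, in some order, by $-\frac12\log$ of the pivots of $B(I+G^\intercal\tM G)^{-1}B^\intercal$. These bounds sum to $\frac12\log Z_K-\log|\det B|$. Optimality again forces \eqref{eq:SQS}, and forces constant pivots for one of the countably many $B$. This yields \eqref{eq:zero}.

Finally, $H^4(\mathcal Y_2;\R)=0$, which is why the obstruction misses two modes. For complex-linear precoders the summand $M^\intercal$ is absent, and we may use $c_1$ in place of $\ch_2$. The resulting class $Tx_1\log\frac{1+\lambda_1}{1+\lambda_2}$ is nonzero for $n=2$ when $\lambda_1\neq\lambda_2$. So the widely linear processing in \cite{SK} cannot be avoided.

\section{Optimal Schemes for Real-Valued MDL Channels}\label{sec:real}

\begin{theorem}\label{thm:real}
Consider real channels.
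\begin{enumerate}
\item If a rotation-invariant class has a worst-case spectrum in which two different values each occur at least twice, then no precoder is optimal.
\item If $\lambda=(a,b,\dots,b)$, then $\mathcal C(\lambda)$ has an optimal precoder. For $n\in\{2,4,8\}$, it can be chosen orthogonal, independent of $a$ and $b$, and with $T=n$.
\end{enumerate}
\end{theorem}

\subsection{Two Repeated Gains}

Let $a\ne b$ be the repeated values. As before, optimality gives \eqref{eq:SQS} and constant pivots on $\mathcal O(\lambda)$. Fix $n-4$ eigenvectors, and let $M=a\Pi+b(I-\Pi)$ on the remaining $\R^4$, where $\Pi$ is an orthogonal projection of rank two.

Identify $\R^4$ with the quaternions. For unit imaginary quaternions $p$ and $q$, take $\Pi v=(v-pvq)/2$. The complexification of $\R^4$ is $\C^2\otimes\C^2$. On it, left multiplication by $p$ is $\mathrm{i}(P_1-P_2)\otimes I$ and right multiplication by $q$ is $I\otimes\mathrm{i}(P_1'-P_2')$, where $(P,P')$ ranges over the Hermitian points of $\mathcal X_2\times\mathcal X_2$. Hence
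\[
\Pi=P_1\otimes P_1'+P_2\otimes P_2',
\]
and the argument for \eqref{eq:zero} applies on $\mathcal X_2\times\mathcal X_2$.

Let $x$ and $y$ be the first Chern classes of $\mathcal L_1$ on the two factors. Then $x^2=y^2=0$ and $xy\ne0$. The image of $\Pi$ has $\ch_2=(x+y)^2=2xy$, and the image of $I-\Pi$ has $\ch_2=-2xy$. Therefore
\[
\varphi[I+\tM]=2Txy\log\frac{1+a}{1+b}\ne0,
\]
which proves the first part.

\subsection{One Exceptional Mode}

Take a real orthogonal design: $T\times T$ matrices $\Gamma_1,\dots,\Gamma_n$ such that $\sum_iv_i\Gamma_i$ is orthogonal for every unit vector $v$. Such matrices exist for every $n$ and suitable $T$, with $T=n$ for $n\in\{2,4,8\}$ \cite{TJC}. They satisfy $\Gamma_i\Gamma_j^\intercal+\Gamma_j\Gamma_i^\intercal=2\delta_{ij}I$. Put $V=\diag(\Gamma_1,\dots,\Gamma_n)$.

Choose $h_1,\dots,h_J\in\{\pm1\}^n$ with $\sum_jh_jh_j^\intercal=JI$, for instance all sign vectors. For $0\le j\le J$, define
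\[
\Theta_j=\frac{\sum_{l\le j}h_lh_l^\intercal}{J(1+b)},\quad
\Phi_j=I-b\Theta_j,\quad
\Omega_j=\Theta_j\Phi_j^{-1}.
\]
Then $\Omega_0=0$, $\Omega_J=I$ and $\Phi_j=(I+b\Omega_j)^{-1}$. The difference
\[
\Omega_j-\Omega_{j-1}=\Phi_j^{-1}(\Theta_j-\Theta_{j-1})\Phi_{j-1}^{-1}
\]
has rank one, and is positive semidefinite because $\Omega_j$ increases with $\Theta_j$. It thus equals $y_jy_j^\intercal$, where $\Phi_{j-1}y_j$ is a multiple of $h_j$. Our precoder is
\[
G=[G_1\ \cdots\ G_J],\qquad G_j=V(y_j\otimes I_T),
\]
and it satisfies $GG^\intercal=I$.

Every $M\in\mathcal O(\lambda)$ has the form $bI+\beta vv^\intercal$, with $\beta=a-b$ and $v$ a unit vector. Fix $j$, and put
\[
U=v\otimes I_T,\quad Q'=\sum_{l<j}G_lG_l^\intercal,\quad F=(I+bQ')^{-1}.
\]
After the first $j-1$ blocks are eliminated, the next diagonal block is $I+G_j^\intercal\tM(I+Q'\tM)^{-1}G_j$. The Woodbury identity gives
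\[
\tM(I+Q'\tM)^{-1}=bF+\beta FU(I+\beta U^\intercal Q'FU)^{-1}U^\intercal F .
\]
Here $F=V(\Phi_{j-1}\otimes I)V^\intercal$ and $Q'F=V(\Theta_{j-1}\otimes I)V^\intercal$. We examine the three matrices that result.
\begin{itemize}
\item $G_j^\intercal FG_j=(y_j^\intercal\Phi_{j-1}y_j)I$.
\item $U^\intercal Q'FU=\sum_iv_i^2(\Theta_{j-1})_{ii}I$. This does not depend on $v$, since $\Theta_{j-1}$ has constant diagonal.
\item $G_j^\intercal FU$ is a fixed multiple of the orthogonal matrix $\sum_i(h_j)_iv_i\Gamma_i^\intercal$.
\end{itemize}
The diagonal block is therefore a multiple of $I$ that does not depend on $v$. All pivots are constant on $\mathcal O(\lambda)$, and their product is $e^{2TC}$. So $\Delta=0$.

For $n\in\{2,4,8\}$, take the $h_j$ to be the rows of a Hadamard matrix. Then $\Omega_j$ is the projection onto the span of $h_1,\dots,h_j$, so $y_j=h_j/\sqrt n$ and $G$ is orthogonal. This completes the proof of Theorem~\ref{thm:real}. \hfill$\square$

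\section{Nearly Optimal Schemes for Any Number of Modes}\label{sec:near}

We return to complex channels with $n\ge2$. The precoders in this section are complex-linear. Thus $G\in\C^{nT\times K}$, we write $\hM=M\otimes I_T$, and the $r_k$ are the pivots of $I+G^*\hM G$. Each complex stream is a pair of real streams with the same pivot, so it carries $\log r_k$ nats. Put
\[
\rho(\kappa)=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\]

\begin{theorem}\label{thm:upper}
For each integer $t\ge2$, there are two precoders, depending only on $n$ and $t$, with the following gaps on every class $\mathcal C(\lambda)$.
\begin{enumerate}
\item A unitary precoder with $T\le t^{O(n^2\log t)}$ and
\[
\Delta\le4n(\kappa-1)\rho(\kappa)^t,\qquad \kappa=\frac{1+\max_i\lambda_i}{1+\min_i\lambda_i}.
\]
\item A layered precoder with $T,K\le t^{O(n^2)}$ and
\[
\Delta\le n\mu\big(4\rho(1+\mu)^t+2^{1-t}\big),\qquad\mu=\max_i\lambda_i .
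\]
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\subsection{Setup}

For a Hermitian matrix $Q$ and a vector $g$, define the following function of $M$, which is analytic near $M=0$:
\[
s(g,Q)(M)=g^*\hM(I+Q\hM)^{-1}g .
\]
It satisfies
\begin{equation}\label{eq:ratio}
1+s(g,Q)=\frac{\det(I+(Q+gg^*)\hM)}{\det(I+Q\hM)} .
\end{equation}
If $G$ has columns $g_k$, then $r_k=1+s(g_k,\sum_{j<k}g_jg_j^*)$.

Call a function $f$ that is analytic near $0$ \emph{$t$-invariant} if
\[
f(uMu^*)-f(M)=O(\|M\|^{t+1})\quad\text{for all }u\in U(n).
\]
This property is preserved by sums, by products and by composition with analytic scalar functions. Although it is a condition at zero SNR, it controls every SNR.

\begin{lemma}\label{lem:moment}
Suppose $0\preceq Q\preceq I$ and $s(g,Q)$ is $t$-invariant. If $\max_i\lambda_i\le\mu$, then $s(g,Q)$ varies by at most $4\mu\rho(1+\mu)^t\|g\|^2$ over $\mathcal O(\lambda)$.
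\end{lemma}
\begin{proof}
Apply the spectral theorem to $\hM^{1/2}Q\hM^{1/2}$. This gives
\[
s(g,Q)(zM)=\int_0^\mu\frac{z\,d\nu_M(y)}{1+zy}
\]
for a positive measure $\nu_M$ of mass $g^*\hM g\le\mu\|g\|^2$. By $t$-invariance, the moments of $\nu_M$ of orders $0,\dots,t-1$ are the same for all $M\in\mathcal O(\lambda)$. If $\mathsf T_t$ is the Chebyshev polynomial, then
\[
\frac1{1+y}\left(1-\frac{\mathsf T_t(1-2y/\mu)}{\mathsf T_t(1+2/\mu)}\right)
\]
is a polynomial of degree $t-1$. On $[0,\mu]$ it differs from $1/(1+y)$ by at most $1/\mathsf T_t(1+2/\mu)\le2\rho(1+\mu)^t$. Integrate against the two measures being compared.
\end{proof}

We also need to average over finitely many rotations. Kane \cite[Sec.~5]{Kane} proves the following for a path-connected homogeneous space and an invariant space of continuous functions on it, of dimension $m>1$ modulo constants. There is a list of at most $m(m-1)$ points whose equally weighted average integrates all these functions exactly.

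Apply this to the real polynomials of degree at most $2t$ on $U(n)$. We obtain a list $\mathcal U_t$ of at most $(2t+1)^{4n^2}$ unitary matrices such that
\begin{equation}\label{eq:design}
\sum_{u\in\mathcal U_t}f(u^*Mu)\ \text{ is $t$-invariant for all analytic }f .
\end{equation}
After a translation, we may assume that $I\in\mathcal U_t$.

\subsection{Unitary Precoders}

Suppose $G$ is unitary and all its pivots are $(\tau-1)$-invariant. For $\tau=1$ we may take $G=I$ and $T=1$. We show how to double $\tau$.

Let $\mathcal U_{2\tau-1}=(u_1,\dots,u_m)$. Place the precoders $(u_i\otimes I)G$ on disjoint sets of channel uses, and call their columns $g_{k,i}$. For each $k$, mix $g_{k,1},\dots,g_{k,m}$ by the unitary $m\times m$ Fourier matrix $F$. List the resulting groups of columns in order of increasing $k$. The new precoder is unitary.

Its first $k-1$ groups span the same space as the first $k-1$ columns of all the copies. After these groups are eliminated, the next diagonal block is therefore
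\[
F^*\diag\big(r_k(u_1^*Mu_1),\dots,r_k(u_m^*Mu_m)\big)F .
\]
Each diagonal entry of this block is the average $\bar r_k$ of the $r_k(u_i^*Mu_i)$, which is $(2\tau-1)$-invariant by \eqref{eq:design}. The off-diagonal entries are $O(\|M\|^\tau)$, because the $r_k(u_i^*Mu_i)$ agree to that order. So the pivots of the block are $\bar r_k+O(\|M\|^{2\tau})$, and they are $(2\tau-1)$-invariant.

After $\ell=\lceil\log_2(t+1)\rceil$ doublings, all pivots are $t$-invariant and
\[
T\le\prod_{j=1}^\ell2^{4n^2(j+1)}=t^{O(n^2\log t)}.
\]
The pivots multiply to $e^{TC}$ on $\mathcal O(\lambda)$, the columns have total energy $nT$, and $\log(1+s)$ is $1$-Lipschitz for $s\ge0$. Lemma~\ref{lem:moment} therefore gives $\Delta\le4n\mu\rho(1+\mu)^t$.

For a unitary precoder, scaling $I+M$ scales all pivots equally and leaves the gap unchanged. Dividing $I+M$ by $1+\min_i\lambda_i$ replaces $\mu$ by $\kappa-1$. This proves the first part of Theorem~\ref{thm:upper}.

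\subsection{Layered Precoders}

The doubling construction multiplies $T$ at each step. To reach polynomial size, we instead keep $T$ fixed and build up the covariance in thin layers.

A \emph{path} from $Q$ to $Q'$ is a list of vectors $g_1,\dots,g_m$ such that $Q'=Q+\sum_kg_kg_k^*$ and every function $s(g_k,Q+\sum_{j<k}g_jg_j^*)$ is $t$-invariant. Paths can be concatenated. For $a>0$ and real $b$, we have
\[
s(\sqrt a\,g,aQ+bI)(M)=s(g,Q)\big(aM(I+bM)^{-1}\big).
\]
The substitution on the right commutes with rotations and fixes $0$. So a path from $Q$ to $Q'$ yields a path of the same length from $aQ+bI$ to $aQ'+bI$. It is then enough to construct two short paths, which we do in the Appendix.

\begin{lemma}\label{lem:cell}
There exist $T$, a Hermitian $nT\times nT$ matrix $Q_0$ with $\|Q_0\|\le1$, and $\delta\in(0,1)$ with the following property. For each choice of sign, there is a path from $Q_0$ to $Q_0+\delta(2I\pm Q_0)$. The numbers $T$ and $1/\delta$ and the lengths of both paths are at most $t^{O(n^2)}$.
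\end{lemma}

For every $a>0$, affine images of these two paths lead
\begin{align*}
&\text{from }a(2I+Q_0)\text{ to }(1+\delta)a(2I+Q_0),\\
&\text{from }I-a(2I-Q_0)\text{ to }I-(1-\delta)a(2I-Q_0).
\end{align*}
The two families of matrices meet at $a=1/4$.

Let $J=\lceil t/\delta\rceil$. Begin with any $nT$ streams whose covariance is
\[
Q_{\rm in}=\tfrac14(1+\delta)^{-J}(2I+Q_0)\preceq2^{-t}I .
\]
Append $J$ paths of the first kind and then $J$ paths of the second kind. The resulting precoder has $t^{O(n^2)}$ streams, and its covariance $Q$ satisfies $(1-2^{-t})I\preceq Q\preceq I$.

Bound the rates of the first $nT$ streams below by zero, and apply Lemma~\ref{lem:moment} to the others. For any $M\in\mathcal O(\lambda)$, the guaranteed rate per block is at least
\[
\log\frac{\det(I+Q\hM)}{\det(I+Q_{\rm in}\hM)}-4nT\mu\rho(1+\mu)^t .
\]
The logarithm of the numerator is at least $TC-nT\mu2^{-t}$, and that of the denominator is at most $nT\mu2^{-t}$. This proves the second part of Theorem~\ref{thm:upper}. \hfill$\square$

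\section{Performance and Practical Considerations}\label{sec:performance}

\subsection{A Lower Bound on the Gap}

The precoder of \cite{SK} and those of Theorem~\ref{thm:upper} do not change with the SNR; only the code rates do. For such precoders we can make Theorem~\ref{thm:complex} quantitative. We again allow all the real-linear precoders of Section~\ref{sec:capacity}.

\begin{theorem}\label{thm:lower}
Consider complex channels with $n\ge3$. Let $\lambda$ be positive and not flat, and let $0<z_1<z_2$. There is a constant $c$ such that every precoder with $K$ streams has gap at least $e^{-cK}$ on $\mathcal C(z\lambda)$ for some $z\in[z_1,z_2]$.
\end{theorem}
\begin{proof}
Constants $c_i>0$ depend only on $\lambda$, $z_1$ and $z_2$. Let $\ell$ be $2T$ times the largest gap over $z\in[z_1,z_2]$.

\emph{The input is nearly white.} By \eqref{eq:white}, $\log\det(I+Y)\ge-\ell$ at every point of each $\mathcal O(z\lambda)$. At some point we also have $\tr Y\le0$. There the eigenvalues $y$ of $Y$ satisfy
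\begin{equation}\label{eq:bregman}
\sum_y\big(y-\log(1+y)\big)\le\ell .
\end{equation}
Since $\lambda$ is positive, $N^{-1}$ is bounded. If $T>K$, the kernel of $Q$ has dimension at least $T$, so $Y$ has $T$ eigenvalues below $-c_1$. Then \eqref{eq:bregman} bounds the gap below by a constant, and we are done.

So let $T\le K$. It suffices to derive a contradiction from $\ell\le e^{-cK}$ with $c$ large. Under this assumption, \eqref{eq:bregman} gives $\|Q-I\|\le c_2\sqrt\ell\le1$.

\emph{The minors are nearly constant.} We now have $\tr Y\le c_3K\sqrt\ell$ everywhere. By \eqref{eq:white}, for $M\in\mathcal O(\lambda)$ and $z\in[z_1,z_2]$,
\[
\sum_k\Big(\log r_k(zM)-\min_{\mathcal O(z\lambda)}\log r_k\Big)\le\ell+c_3K\sqrt\ell .
\]
Every term is nonnegative, and $Z_k(zM)\le c_4^K$. Fixing $M_0\in\mathcal O(\lambda)$, we obtain
\begin{equation}\label{eq:close}
|Z_k(zM)-Z_k(zM_0)|\le c_5^K\sqrt\ell\qquad\text{for all }k.
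\end{equation}
Let $\mathcal I$ be a closed interval of positive length lying strictly between two consecutive distinct values of $\lambda$. The difference in \eqref{eq:close} is a polynomial in $z$ of degree at most $K$. By Chebyshev's bound on the growth of polynomials \cite[Ch.~5]{BE}, \eqref{eq:close} also holds at $z=-1/\sigma$ for all $\sigma\in\mathcal I$, with a larger $c_5$.

\emph{The minors do not vanish at some negative $z$.} Write $B(M)=G^\intercal\tM G$. Let $d_k(\sigma)$ be the $k$th leading principal minor of $\sigma I-B(M_0)$. The ratio $d_{k-1}/d_k$ is a diagonal entry of a resolvent, so it has the form $\sum_iw_i/(\sigma-\theta_i)$ with real $\theta_i$, $w_i\ge0$ and $\sum_i w_i=1$. By Boole's lemma \cite{Loomis}, the modulus of such a function exceeds $y>0$ on a set of measure $2/y$. Hence
\[
\int_{\mathcal I}\log^+|d_{k-1}/d_k|\,d\sigma\le2 .
\]
Summing over $k$, we find $\sigma\in\mathcal I$ with $|d_k(\sigma)|\ge e^{-2K/|\mathcal I|}$ for all $k$. Now $Z_k(-M_0/\sigma)=\sigma^{-k}d_k(\sigma)$. For large $c$, \eqref{eq:close} therefore shows that no leading principal minor of $B(M)-\sigma I$ vanishes for any $M\in\mathcal O(\lambda)$.

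\emph{A topological contradiction.} Parametrize $\mathcal O(\lambda)$ by the Hermitian points of $\mathcal X_n$, which $\pi$ identifies with $\mathcal Y_n$. Let $E$ be the real vector bundle spanned by the eigenvectors of $B(M)$ with eigenvalue above $\sigma$.

Gaussian elimination gives $B(M)-\sigma I=LDL^\intercal$, continuously in $M$. Here $L$ is triangular with unit diagonal, and $D$ is diagonal with constant signs. Moving $L$ linearly to $I$ is a homotopy through invertible symmetric matrices. Such a homotopy preserves the isomorphism class of the positive eigenbundle, so $E$ is trivial.

On the other hand, $SG$ maps $E$ isomorphically onto the corresponding bundle of $SQS$, where $S=\tM^{1/2}$. Moving $Q$ linearly to $I$ never makes $\sigma$ an eigenvalue, because $\|Q-I\|$ is small. So $E$ is isomorphic to $T$ copies of the real bundle underlying $\bigoplus_{\lambda_i>\sigma}\mathcal L_i$. Its first Pontryagin class is $T\sum_{\lambda_i>\sigma}x_i^2$, which is nonzero by Lemma~\ref{lem:coh}.
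\end{proof}

Theorem~\ref{thm:lower} and the second part of Theorem~\ref{thm:upper}, with $t$ proportional to $\log(1/\varepsilon)$, combine as follows.

\begin{corollary}
Fix $n\ge3$, $\alpha\in(0,1)$ and a compact interval of positive SNRs of positive length. Let $K(\varepsilon)$ be the least number of streams in a precoder whose gap on the complex class \eqref{eq:alpha} is at most $\varepsilon$ throughout the interval. Then, as $\varepsilon\to0$,
\[
\Omega\big(\log\tfrac1\varepsilon\big)\le K(\varepsilon)\le\big(\log\tfrac1\varepsilon\big)^{O(n^2)} .
\]
\end{corollary}

\subsection{Two Concrete Examples}

It is asked in \cite[Appendix]{SK} whether the $8\times8$ orthogonal design gives an optimal scheme for eight modes. For eight real modes of which one has gain $a$ and seven have gain $b$, Theorem~\ref{thm:real} shows that it does. The precoder spans eight channel uses and needs eight code rates. Its first $j$ blocks have minor $\big((1+b)^{j-1}(1+b+j(a-b)/8)\big)^8$, so each stream in block $j$ has
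\[
1+\SNR_j=(1+b)\,\frac{1+b+j(a-b)/8}{1+b+(j-1)(a-b)/8}.
\]
If between two and six modes have gain $a\neq b$, no precoder is optimal.

Next, take $n$ complex modes with $(1+\alpha)/(1-\alpha)=4$, which is about $6$~dB of MDL. Then $\kappa\le4$ at every SNR. The unitary precoders of Theorem~\ref{thm:upper} have gap at most $12n\cdot3^{-t}$, uniformly in the SNR. This decays faster than any power of $1/T$.

\subsection{Practical Considerations}

Theorem~\ref{thm:upper} describes what is possible in principle. Its constants are very large, and its layered precoder is obtained from a fixed-point theorem. The theorem concerns the classes $\mathcal C(\lambda)$, in which one spectrum is the worst for every stream. It makes no claim about classes with several incomparable worst-case spectra.

Three questions remain open.
\begin{itemize}
\item We do not know the true exponent of $\log(1/\varepsilon)$ in the corollary, or whether unitary precoders attain a polylogarithmic size.
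\item For precoders tuned to a single SNR, we prove that the gap is positive but give no explicit lower bound.
\item For real channels, we have not decided the spectra with three or more distinct values of which at most one is repeated. Within the model \eqref{eq:alpha}, this leaves only $n=3$ undecided.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}

For complex channels, the exact reduction of a PDL-impaired link to scalar AWGN channels has no counterpart with three or more modes. The obstruction does not depend on the precoder, the number of streams or the decoding order. Its cost in rate is nevertheless stretched-exponentially small in the number of streams, so the architecture of \cite{SK} comes very close to capacity for any number of modes.

\appendix[Proof of Lemma~\ref{lem:cell}]

Averaging over $\mathcal U_t$ makes the SNR of a thin layer $t$-invariant, up to a small error caused by the layers beneath it. To cancel that error, we build into $Q_0$ a set of sub-channels whose SNRs span all possible errors with bounded coefficients. We then adjust the share that each stream takes of each sub-channel.

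\subsection{A Basis for the Errors}

Let $\mathcal P$ be the space of real polynomials of degree at most $t$ in the $n^2$ real coordinates of $M$, taken modulo the rotation-invariant ones. Put $D=(t+1)^{n^2}$, so that $\dim\mathcal P\le D$. Let $\langle g,Q\rangle\in\mathcal P$ be the class of the Taylor polynomial
\[
\sum_{j=0}^{t-1}(-1)^jg^*\hM(Q\hM)^jg
\]
of $s(g,Q)$. Thus $s(g,Q)$ is $t$-invariant exactly when $\langle g,Q\rangle=0$.

Let $\mathcal S$ be the set of all $\langle v,Q\rangle$ with $\|v\|=1$, $\|Q\|\le1$ and $T$ arbitrary. We claim that each element of $\mathcal S$ arises with $T=T_0:=nD$. The vector-valued polynomials $(Q\hM)^jv$, $0\le j<t$, have at most $D$ coefficient vectors in total. These all lie in $\C^n\otimes E$ for some subspace $E\subseteq\C^T$ of dimension at most $nD$. The space $\C^n\otimes E$ is preserved by $\hM$. By induction on $j$, compressing $Q$ to it leaves each $(Q\hM)^jv$ unchanged. Padding with zeros if necessary proves the claim.

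In particular, $\mathcal S$ is compact. Let $W$ be its span, of dimension $d\le D$. Choose $w_1,\dots,w_d\in\mathcal S$ to maximize the modulus of their determinant, and write $w_b=\langle v_b,A_b\rangle$ with $T=T_0$. Give $W$ the maximum norm in this basis. By Cramer's rule, every element of $\mathcal S$ has norm at most $1$. Since $\langle g,Q\rangle$ is polynomial in $Q$, it lies in $W$ for all Hermitian $Q$.

Put $\eta=1/(2t^2)$. We claim that if $\|Q\|\le1$ and $\|Q'-Q\|\le\eta$, then
\begin{equation}\label{eq:lip}
\|\langle g,Q'\rangle-\langle g,Q\rangle\|\le4t^4\|Q'-Q\|\,\|g\|^2 .
\end{equation}
We use Markov's inequality \cite[Ch.~5]{BE}: a real polynomial of degree at most $t$ that is bounded by $1$ on $[-1,1]$ has derivative at most $t^2$ there.

Fix a unit vector $g$, and let $m_0$ be the maximum of $\|\langle g,A\rangle\|$ over Hermitian $A$ with $\|A\|\le1+\eta$. Apply Markov's inequality to the coordinates of $x\mapsto\langle g,xA\rangle$, and compare $x=1$ with $x=1/(1+\eta)$. This gives $m_0\le1+t^2\eta m_0$, so $m_0\le2$. Now apply it on the segment centered at $Q$, of half-length $\eta$, in the direction of $Q'-Q$. This gives \eqref{eq:lip}.

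\subsection{Perturbing a Fourier Matrix}

Let $L$ be an odd prime, and index rows and columns by $\mathbb Z_L$. Let $\epsilon$ be a real $L\times L$ matrix with zero row and column sums, whose entries are bounded in modulus by $\epsilon_0$. We construct a unitary matrix $F(\epsilon)$, continuous in $\epsilon$, with
\begin{equation}\label{eq:flat}
\big|\,|F_{xk}|^2-1/L-\epsilon_{xk}\big|\le2L^6\epsilon_0^2 .
\end{equation}

Take $F=F_0e^X$, where $(F_0)_{xk}=\omega^{xk}/\sqrt L$, $\omega=e^{2\pi\mathrm{i}/L}$, and $X$ is skew-Hermitian with zero diagonal. The term of $|F_{xk}|^2$ that is linear in $X$ is
\[
\frac1L\sum_{j\ne0}\omega^{xj}(X_{k+j,k}-X_{k,k-j}),
\]
and the remainder is at most $2\|X\|^2$. Since the column sums of $\epsilon$ vanish, the linear term equals $\epsilon_{xk}$ provided that
\[
X_{k+j,k}-X_{k,k-j}=\sum_x\omega^{-xj}\epsilon_{xk}\qquad\text{for all }k\text{ and }j\ne0 .
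\]
The equations for $-j$ are the conjugates of those for $j$, so we need only treat $1\le j\le(L-1)/2$. For each such $j$, the map $k\mapsto k+j$ is a single cycle. The right-hand sides sum to zero along it, because the row sums of $\epsilon$ vanish. Taking partial sums gives a solution that is linear in $\epsilon$, with entries at most $L^2\epsilon_0$. Hence $\|X\|\le L^3\epsilon_0$, which proves \eqref{eq:flat}.

\subsection{The Matrix $Q_0$}

Let $q=nT_0+1$. For each triple $x=(b,j,u)$ with $b\le d$, $j\le q$ and $u\in\mathcal U_t$, reserve a separate block of $T_0$ channel uses. Let $Q_0$ be block diagonal, equal to $(u\otimes I)A_b(u\otimes I)^*$ on block $x$. Then $\|Q_0\|\le1$ and $T=dq|\mathcal U_t|T_0$.

Fix the sign. Since $I\preceq2I\pm A_b\preceq3I$, the matrix $2I\pm A_b-v_bv_b^*$ is a sum of $q-1$ positive semidefinite matrices of rank at most one. So for each $j$ we can write
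\[
2I\pm A_b=\sum_{i=1}^qf_{b,j,i}f_{b,j,i}^*,\qquad f_{b,j,j}=v_b,
\]
where $\|f_{b,j,i}\|^2\le3$. Let $f_{x,i}$ be the vector $(u\otimes I)f_{b,j,i}$, placed in block $x$. Define
\[
Q_i=Q_{i-1}+\delta\sum_xf_{x,i}f_{x,i}^*,\qquad i=1,\dots,q,
\]
so that $Q_q=Q_0+\delta(2I\pm Q_0)$. Each $Q_i$ is a direct sum of blocks rotated by all the elements of $\mathcal U_t$. By \eqref{eq:design},
\begin{equation}\label{eq:ends}
\log\det(I+Q_i\hM)\ \text{ is $t$-invariant for every }i .
\end{equation}

Choose an odd prime $L$ between $dq|\mathcal U_t|$ and twice that number, and set
\[
r=\frac1{48L^9},\qquad\delta=\frac r{72t^4}.
\]
The numbers $T$, $qL$ and $1/\delta$ are all at most $t^{O(n^2)}$. It remains to find, for each $i$, a path of length $L$ from $Q_{i-1}$ to $Q_i$.

\subsection{The Path}

Fix $i$. Label the blocks by distinct elements $x\in\mathbb Z_L$. Write $f_x=f_{x,i}$, and set $f_x=0$ for unused labels. Put $y_x=\langle f_x,Q_0\rangle$. Then $\|y_x\|\le3$, and $\sum_xy_x=0$ by \eqref{eq:design}. For the block $x_b=(b,i,I)$ we have $y_{x_b}=w_b$.

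For a unitary $L\times L$ matrix $F$, define
\[
g_k=\sqrt\delta\sum_xF_{xk}f_x,\qquad Q^{(k)}=Q_{i-1}+\sum_{j<k}g_jg_j^*,
\]
for $k=1,\dots,L$. Whatever $F$ is, $\sum_kg_kg_k^*=Q_i-Q_{i-1}$. Also $\|g_k\|^2\le3\delta$ and $\|Q^{(k)}-Q_0\|\le3\delta\le\eta$. Since $Q_0$ is block diagonal, $\langle g_k,Q_0\rangle=\delta\sum_x|F_{xk}|^2y_x$. So \eqref{eq:lip} gives
\begin{equation}\label{eq:approx}
\Big\|\delta^{-1}\langle g_k,Q^{(k)}\rangle-\sum_x|F_{xk}|^2y_x\Big\|\le36t^4\delta=\frac r2 .
\end{equation}

Let $\xi_1,\dots,\xi_{L-1}\in W$ have norm at most $r$, and put $\xi_L=-\sum_{k<L}\xi_k$. Write $\xi_k=\sum_b\xi_{kb}w_b$, and define
\[
\epsilon_{xk}=\sum_b\xi_{kb}\big(\mathbf 1[x=x_b]-1/L\big).
\]
This matrix has zero row and column sums, and its entries are bounded by $2Lr$. It satisfies $\sum_x\epsilon_{xk}y_x=\xi_k$.

Take $F=F(\epsilon)$. By \eqref{eq:flat}, the sum $\sum_x|F_{xk}|^2y_x$ differs from $\xi_k$ by at most
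\[
3L\cdot2L^6(2Lr)^2=24L^9r^2=r/2 .
\]
Together with \eqref{eq:approx}, this shows that the continuous map
\[
(\xi_k)_{k<L}\longmapsto\big(\xi_k-\delta^{-1}\langle g_k,Q^{(k)}\rangle\big)_{k<L}
\]
sends the product of the closed balls of radius $r$ into itself. By Brouwer's theorem it has a fixed point. At this point, $s(g_k,Q^{(k)})$ is $t$-invariant for every $k<L$.

Finally, \eqref{eq:ratio} and \eqref{eq:ends} show that $\sum_{k\le L}\log\big(1+s(g_k,Q^{(k)})\big)$ is $t$-invariant. So the last stream is $t$-invariant as well, and $g_1,\dots,g_L$ is the required path. \hfill$\square$

\end{document}
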